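\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\II}{\mathcal{I}}
\DeclareMathOperator{\Ch}{\mathsf{Ch}}
\DeclareMathOperator{\RC}{RC}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\ED}{ED}
\DeclareMathOperator{\LCS}{LCS}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\title{Linear-Time Capacity-Approaching Codes for Every Repeat Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
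A \emph{repeat channel} replaces each input bit by a random number of copies, drawn from a distribution $\DD$ on the non-negative integers. For every $\DD$, we construct explicit codes of rate arbitrarily close to capacity, with linear-time encoding, linear-time decoding, and exponentially small failure probability. Pernice, Li and Wootters \cite{PLW} obtained quasi-linear decoding when $\DD$ has finite variance. We make no assumption on $\DD$, and to our knowledge linear-time decoding near capacity is new even for the deletion channel.

The construction uses no buffers, and so it extends to channels that replace each input letter by an arbitrary random string. It gives explicit linear-time codes whenever these strings have finite mean length, which answers a question raised in \cite{PLW}. With a random seed and almost-linear decoding time, a finite \emph{logarithmic} moment suffices. This condition is optimal: every weaker moment condition admits a channel of capacity $1$ on which no polynomial-time decoder achieves a positive rate. We also determine the moment conditions needed for exponentially small failure probability, both for arbitrary and for explicit codes.
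\end{abstract}

\section{Introduction}
The $\DD$-repeat channel replaces each input bit, independently, by a number of copies drawn from $\DD$. The binary deletion channel, the Poisson repeat channel and the sticky channels all have this form. They belong to the larger class of \emph{Dobrushin channels}, which replace each input letter by a random string and concatenate the results. Dobrushin \cite{Dob} proved a coding theorem for such channels when the strings have finite mean length, but the capacity remains unknown even for the deletion channel (see the survey \cite{CR}).

One can nevertheless approach the capacity efficiently. Guruswami and Li \cite{GL} and Con and Shpilka \cite{CS} came within a constant factor of it on the deletion channel, by placing buffers of zeros between the words of an inner code. Polar codes achieve the capacity of the deletion channel \cite{TPFV} and of an insertion/deletion/substitution channel \cite{PT}, with superlinear decoding time and subexponential failure bounds. Rubinstein \cite{Rub} approached the capacities of the deletion and Poisson repeat channels by recursive concatenation. Pernice, Li and Wootters \cite{PLW} treated all repeat channels of finite variance, with linear encoding time, decoding time $n\,\mathrm{polylog}\,n$, and failure probability $e^{-\Omega(n)}$. They asked whether their construction extends to all square-integrable Dobrushin channels, and sketched an extension to the \emph{biased} ones, for which a buffer can be recognized by counting ones. Con and Ribeiro \cite{ConR} later carried this approach over to runlength-dependent deletions, a model incomparable with ours, again with quasi-linear decoding from a single trace.

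In this paper we remove the hypothesis on $\DD$ from the main theorem of \cite{PLW} and reduce the decoding time to linear. We then determine which moment conditions allow such a result for general Dobrushin channels. The table summarizes our codes. All have rate within any fixed $\eps>0$ of capacity and encoding time $O(n)$. Here $n$ is the blocklength, $N$ is $n$ plus the length of the received word, $\Lambda$ is the length of the output of one letter, and $\alpha,\gamma>0$ are arbitrary constants.

\begin{center}
\begin{tabular}{lllll}
\hline
Channel & Code & Decoding & Failure & Theorem\\
\hline
any repeat channel & explicit & $O(N)$ & $e^{-\Omega(n)}$ & \ref{thm:main}\\
Dobrushin, $\E e^{\alpha\Lambda}<\infty$ $(*)$ & explicit & $O(N)$ & $e^{-\Omega(n)}$ & \ref{thm:mean}\\
Dobrushin, $\E \Lambda<\infty$ & explicit & $O(N)$ & $o(1)$ & \ref{thm:mean}\\
Dobrushin, $\E \Lambda^\alpha<\infty$ $(*)$ & random seed & $O(N^{1+\gamma})$ & $e^{-\Omega(n)}$ & \ref{thm:log}\\
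Dobrushin, $\E\log(1+\Lambda)<\infty$ $(*)$ & random seed & $O(N^{1+\gamma})$ & $o(1)$ & \ref{thm:log}\\
\hline
\end{tabular}
\end{center}

None of the three conditions marked $(*)$ can be replaced by a weaker moment condition (Theorem~\ref{thm:sharp}). We do not settle whether the seed can be removed from the last row. As in \cite{PLW}, the implied constants depend on the channel and on $\eps$, and we do not obtain a polynomial dependence on $1/\eps$.

The generality comes from letting the inner codewords locate themselves. A random codeword passes the usual likelihood test against \emph{any} fixed string with exponentially small probability. The decoder can therefore try substrings of the received word without knowing where an inner word begins, or how long it ought to be.

\subsection{Organization}
Section~\ref{sec:prelim} collects definitions and background. Section~\ref{sec:main} presents the construction, compares it with that of \cite{PLW}, and proves the result for repeat channels. Section~\ref{sec:ext} treats Dobrushin channels. The outer code and the counterexamples are constructed in the appendix.

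\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
Logarithms are to base $2$, $\N=\{0,1,\dots\}$ and $[n]=\{1,\dots,n\}$. A string $y$ has length $|y|$, and $y(p,q]$ is its substring in positions $p+1,\dots,q$. Substrings are always contiguous. A \emph{run} is a maximal constant substring. The \emph{edit distance} $\ED(u,v)$ is the least number of insertions and deletions turning $u$ into $v$. It equals $|u|+|v|-2\LCS(u,v)$, where $\LCS$ is the length of a longest common subsequence.

\subsection{Basic Concepts}
\begin{defn}
A \emph{Dobrushin channel} $\Ch$ assigns to each letter of a finite alphabet $\cA$ a distribution on finite strings over a finite output alphabet. The output $\Ch x$ is obtained by drawing such a string independently for each letter of $x$ and concatenating. The channel has a \emph{finite $f$-moment} if $\E f(|\Ch x|)<\infty$ for every letter $x\in\cA$. For $f(t)=\log(1+t)$, $t^\alpha$ and $e^{\alpha t}$ (with some $\alpha>0$) we speak of \emph{logarithmic}, \emph{polynomial} and \emph{exponential} moments, and for $f(t)=t$ of \emph{finite mean}. The \emph{repeat channel} $\RC_\DD$ is the binary Dobrushin channel that replaces a bit by $j\sim\DD$ copies of it.
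\end{defn}

A \emph{code} is a family of encoders and decoders, one pair for each sufficiently large blocklength $n$. Its rate is the lower limit of the number of message bits divided by $n$. It is \emph{sound} if its failure probability on a uniform message tends to $0$, and the capacity $\Capa(\Ch)$ is the supremum of the rates of sound codes. A code is \emph{explicit} if a deterministic algorithm constructs its encoder and decoder from $n$ in time polynomial in $n$. This algorithm may contain a finite table depending on the channel and the target rate. Running times refer to a RAM with words of logarithmic size.

We use the law of large numbers and the Chernoff bound in the following form.
\begin{fact}\label{fact:lln}
Fix finitely many distributions on $[0,\infty)$, each of mean less than $\mu$. If $\xi_1,\dots,\xi_k$ are independent and each has one of these distributions, then $\pr(\sum_i\xi_i>\mu k)\to0$, uniformly in the choice of distributions. The probability is $e^{-\Omega(k)}$ if the distributions have a finite exponential moment.
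\end{fact}

If $\Ch$ has a finite logarithmic moment, then
\begin{equation}\label{eq:log}
\max_{x\in\cA^m}\E\log(1+|\Ch x|)=o(m).
\end{equation}
Indeed, the output lengths $\Lambda_i$ of the letters satisfy $1+\sum_i\Lambda_i\le(1+m^2)\prod_{i:\Lambda_i>m}(1+\Lambda_i)$, and $\E[\log(1+\Lambda_i)\one\{\Lambda_i>m\}]\to0$.

\subsection{The Information Rate}
Let $C_m=\max_X I(X;\Ch X)$, the maximum being over random variables on $\cA^m$. Revealing the boundary between two parts of the output shows that $C_m$ is subadditive, so the \emph{information rate} $\II=\lim C_m/m$ exists. By Fano's inequality, $\Capa(\Ch)\le\II$. Neither statement needs a moment assumption. We construct codes of rate $\II-\eps$ directly, so $\Capa(\Ch)=\II$ follows for all the channels covered by our constructions. We need the following standard optimality condition.

\begin{fact}[see \cite{Kem}]\label{fact:kkt}
If $Q^*$ is the output distribution of an input attaining $C_b$, then the Kullback--Leibler divergence satisfies $D(\Ch x\,\|\,Q^*)\le C_b$ for all $x\in\cA^b$.
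\end{fact}

\subsection{Codes for Worst-Case Errors}
We rely on the linear-time codes of Spielman and of Guruswami and Indyk.
\begin{thm}[\cite{Spi,GI}]\label{thm:hamming}
For every $\eps>0$ there are $\delta_0>0$ and an explicit binary code of rate at least $1-\eps$ that can be encoded, and decoded from a $\delta_0$ fraction of worst-case bit flips, in linear time.\footnote{Consecutive blocklengths in these constructions have bounded ratio. Every large length is reached by juxtaposing a bounded number of codewords and padding, which costs a constant factor in $\delta_0$.}
\end{thm}
From these we derive our outer code in Appendix~\ref{app:outer}.
\begin{prop}\label{prop:outer}
For every $\eps\in(0,1)$ there are $\delta\in(0,1)$ and $a_0$ with the following property. For every fixed $a\ge a_0$ and all large $k$, there is an explicit code of length $k$ over $\{0,1\}^a$ that carries at least $(1-\eps)ak$ bits, is encoded in time $O(k)$, and is decoded in time $O(k)$ from any string within edit distance $\delta k$ of the codeword.
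\end{prop}

\section{Main Result}\label{sec:main}
\begin{thm}\label{thm:main}
Let $\DD$ be any distribution on $\N$ and let $\eps>0$. There is an explicit code for $\RC_\DD$ of rate at least $\Capa(\RC_\DD)-\eps$ whose failure probability is $e^{-\Omega(n)}$ for every message. Encoding takes time $O(n)$. Decoding a received word $y$ takes time $O(n+|y|)$, and time $O(n)$ if $y$ is presented by its run lengths.
\end{thm}

Section~\ref{sec:construction} describes the code and Section~\ref{sec:compare} relates it to earlier work. The analysis is in Section~\ref{sec:proof}.

\subsection{Construction}\label{sec:construction}
Since Section~\ref{sec:ext} uses the same construction, we allow $\Ch$ to be of either of two kinds:
\begin{itemize}
\item[(R)] an arbitrary repeat channel;
\item[(L)] a Dobrushin channel with a finite logarithmic moment.
\end{itemize}
We may assume $0<\eps<\II$. Put
\[
\eps'=\frac{\eps}{5\II},\qquad R=(1-\eps')\II,\qquad \theta=\frac{\II-R}{4},\qquad K=\lceil 2/\eps'\rceil ,
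\]
and let $\delta$ be given by Proposition~\ref{prop:outer} for $\eps'$. A large constant $m$ will be chosen last.

The inner code consists of words $c_{r,s}\in\cA^m$ for $0\le r\le K$, where $s=1$ if $r\le1$ and $s\in[2^{\lfloor Rm\rfloor}]$ if $r\ge2$. Each word comes with a finite set $T_{r,s}$ of nonempty output strings, which the decoder treats as evidence for it. The \emph{frame} of a tuple $(s_2,\dots,s_K)$ is
\[
c_{0,s_0}\,c_{1,s_1}\,c_{2,s_2}\cdots c_{K,s_K}\qquad(s_0=s_1=1),
\]
of length $n_0=(K+1)m$. We retain half of the tuples and identify them with $\Sigma=\{0,1\}^a$, where $a=(K-1)\lfloor Rm\rfloor-1$. Proposition~\ref{prop:inner} makes all these choices. For $r\in[K]$, the \emph{dictionary} $F_r$ consists of the strings in $\bigcup_sT_{r,s}$ that have no substring in $T_{0,1}$. The \emph{label} of $w\in F_r$ is the least $s$ with $w\in T_{r,s}$.

At blocklength $n=kn_0$, the encoder works as follows.\footnote{For other $n$, append fewer than $n_0$ fixed letters. While reading their output the scanner below emits at most one symbol per output letter, and in case (R) at most one per run. This adds one independent term to the sums estimated below and affects none of the conclusions.}
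\begin{enumerate}
\item Encode the message as $\sigma=\sigma_1\cdots\sigma_k\in\Sigma^k$ using Proposition~\ref{prop:outer}.
\item Send the frames of $\sigma_1,\dots,\sigma_k$, one directly after another.
\end{enumerate}
This takes time $O(n)$, and for large $m$ the rate is at least $(1-\eps')a/n_0\ge(1-\eps')^3\II\ge\II-\eps$.

The decoder also has two steps.
\begin{enumerate}
\item A \emph{scanner} reads $y$ from left to right, keeping a \emph{phase} $r\in[K]$, initially $1$, and a pointer $p$, initially $0$. On reaching position $q$, it \emph{fires} if some word of $F_r$ is a suffix of $y(p,q]$. It then records the label of the shortest such word, sets $p=q$, and advances $r$ cyclically. After firing in phase $K$ it \emph{emits} the tuple of labels just recorded in phases $2,\dots,K$ (or a fixed symbol, if that tuple is not in $\Sigma$).
\item The outer decoder is applied to the string $z\in\Sigma^*$ of emitted symbols.
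\end{enumerate}
The dictionaries are finite, so the scanner spends $O(1)$ time on each letter, and decoding takes time $O(n+|y|)$.

\subsection{Technical Comparison With \cite{PLW}}\label{sec:compare}
We keep the architecture of \cite{GL,CS,PLW}, in which an inner code of constant length is concatenated with an outer code for worst-case insertions and deletions. Both components are replaced.

\paragraph{Finding the Inner Words.} The decoder of \cite{PLW} recognizes a buffer by comparing a run of zeros with its expected length. This needs concentration of lengths and, beyond repeat channels, a bias. Our scanner needs only the threshold test of Feinstein \cite{Fei}. Using a codeword for detection as well as for decoding is familiar from asynchronous communication over memoryless channels \cite{TCW}. The additional difficulty here is that a dictionary word may straddle two frames. The two fixed words $c_{0,1}$ and $c_{1,1}$ make this harmless, and they let the scanner recover from an arbitrary state within one frame.

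\paragraph{The Coding Theorem.} The inner code of \cite{PLW} comes from Dobrushin's theorem, which requires a finite mean. We compare the channel with a memoryless block channel, as in \cite{Dob,AW}, but only to bound the information density from above. Its mean is already optimal, so it must concentrate. We therefore never pay for the entropy of the block boundaries, which may be infinite.

\paragraph{The Outer Code.} The logarithmic factors in \cite{PLW} come from decoding synchronization strings \cite{HS,HRS}. Those codes have a nearly optimal trade-off between rate and distance, which is not needed here. We use indexed blocks of logarithmic length, following Schulman and Zuckerman \cite{SZ}, and decode them by table lookup.

\paragraph{Explicitness.} Both constructions are explicit in the same sense: the only object obtained by an existence argument is an inner code of constant size.

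\subsection{Proof of Correctness}\label{sec:proof}
We first construct the tests, then choose the inner code, and finally analyze the scanner.

In case (R), call a string \emph{admissible} if it has length at least two, its first two bits differ, and its last two bits differ. In case (L), call it admissible if its length is between $1$ and $2^{\theta m}$. Let $\nu(y)$ be the number of intervals $(p,q]$ for which $y(p,q]$ is admissible. The output of a repeat channel on $x$ has at most $|x|$ runs, so
\begin{equation}\label{eq:nu}
\nu(\Ch x)\le|x|^2\ \text{ in case (R)},\qquad \nu(\Ch x)\le2^{\theta m}|\Ch x|\ \text{ in case (L)}.
\end{equation}
Write $R'=R+3\theta=\II-\theta$.

\begin{lem}\label{lem:test}
For each $m$ there are a distribution $P$ on $\cA^m$ and finite sets $T(x)$ of admissible strings such that, for $X\sim P$:
\begin{enumerate}
\item[(i)] $\Ch X$ has a substring in $T(X)$ with probability $1-o(1)$ as $m\to\infty$;
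\item[(ii)] $\pr(w\in T(X))\le2^{-R'm}$ for every string $w$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $P$ attain $C_m$ and let $Y=\Ch X$. In case (L) put $Z=Y$. In case (R), obtain $Z$ from $Y$ by shortening the first and last runs to one bit each, and let $Z$ be empty if $Y$ has fewer than two runs. In both cases $Z$ is a substring of $Y$, and we claim that
\begin{equation}\label{eq:core}
I(X;Z)\ge\II m-o(m).
\end{equation}
Only case (R) needs an argument. Let $J$ record the first bit of $Y$, if any, and the numbers of undeleted input bits that make up the first and last runs of $Y$. Given $(X,Z,J)$, the lengths of these runs are sums of the recorded numbers of independent draws from $\DD$ conditioned to be positive. Hence $Y$ is conditionally independent of $X$ given $(Z,J)$. It follows that $C_m\le I(X;Z)+H(J)\le I(X;Z)+O(\log m)$, which gives \eqref{eq:core}.

Let $P(x\mid w)=\pr(X=x\mid Z=w)$ and $\iota=\log\big(P(X\mid Z)/P(X)\big)$, so that $\E\iota=I(X;Z)$. We next show that for each $\eta>0$,
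\begin{equation}\label{eq:upper}
\pr(\iota>(\II+\eta)m)\to0.
\end{equation}
Fix $b$ with $(C_b+1)/b\le\II+\eta/3$. Cut $X$ into blocks $X^j$ of length $b$, followed by one shorter block, and let $G=(Y^j)_j$ be the tuple of their outputs. Then $Z$ is a function $Z(G)$. For a full block, let $Q_j$ be the average of the distribution $Q^*$ of Fact~\ref{fact:kkt} and the output distribution of a uniform input. For the short block use the latter alone. Set
\[
S=\sum_j\log\frac{W(Y^j\mid X^j)}{Q_j(Y^j)},\qquad\text{where } W(y\mid x)=\pr(\Ch x=y).
\]
Given $X$, the summands are independent. Each is at most $1+b\log|\cA|$ and is below $-t$ with probability at most $2^{-t}$, so the variances are bounded. The summand of a full block has mean at most $C_b+1$. By Chebyshev's inequality, $S\le(\II+2\eta/3)m$ with probability $1-o(1)$. Moreover, with $Q=\prod_jQ_j$,
\[
\E\,2^{\iota-S}\le\sum_gQ(g)\sum_xP(x\mid Z(g))\le1,
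\]
where $g$ ranges over the support of $G$. So $\pr(\iota>S+\eta m/3)\le2^{-\eta m/3}$, and \eqref{eq:upper} follows.

Now take expectations in the pointwise inequality
\[
\iota\le(\II+\eta)m-\theta m\,\one\{\iota<R'm\}+m\log|\cA|\,\one\{\iota>(\II+\eta)m\}+(\iota-m\log|\cA|)^+ .
\]
The last term has mean $O(1)$, since $\iota\le\log(1/P(X))$ and the latter exceeds $m\log|\cA|+t$ with probability at most $2^{-t}$. By \eqref{eq:core} and \eqref{eq:upper} we get $\theta\,\pr(\iota<R'm)\le\eta+o(1)$. As $\eta$ is arbitrary, $\pr(\iota<R'm)\to0$.

Let $T'(x)$ be the set of $w$ in the support of $Z$ with $P(x\mid w)\ge2^{R'm}P(x)$. We have shown that $Z\in T'(X)$ with probability $1-o(1)$. Also $T'$ satisfies (ii), because $\sum_xP(x\mid w)=1$. Applying (ii) to the empty string shows that $Z$ is nonempty with probability $1-o(1)$. So $Z$ is admissible with probability $1-o(1)$, where in case (L) we use \eqref{eq:log} and Markov's inequality. To obtain $T(x)$, intersect $T'(x)$ with a finite set of admissible strings that contains $Z$ with probability $1-o(1)$.
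\end{proof}

Consider the frame of $(s_2,\dots,s_K)$ and write its output as $V=V_0V_1\cdots V_K$, where $V_r$ comes from $c_{r,s_r}$. An \emph{$(r,s)$-hit} is an interval of $V$ that spells a word of $T_{r,s}$. It is \emph{stray} if $s\ne s_r$ or if it contains no position of $V_r$. Let $\Phi$ be the number of stray hits, summed over all $(r,s)$. The transmitted frame is \emph{good} if $\Phi=0$ and each $V_r$ contains an $(r,s_r)$-hit. Otherwise it is \emph{bad}. Put
\[
\Xi=6\cdot\one\{\text{the frame is bad}\}+\Phi .
\]
These notions depend only on the frame's own input and output.

\begin{prop}\label{prop:inner}
The words $c_{r,s}$, sets $T_{r,s}$ of admissible strings, and alphabet $\Sigma$ can be chosen so that, as $m\to\infty$ and uniformly over $\Sigma$, a frame is bad with probability $o(1)$. In case (R), and in case (L) with finite mean, we may also require $\E\,\Xi=o(1)$.
\end{prop}
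\begin{proof}
Draw the $c_{r,s}$ independently from $P$ and put $T_{r,s}=T(c_{r,s})$. Fix a tuple. By Lemma~\ref{lem:test}(i), with probability $1-o(1)$ every $V_r$ contains an $(r,s_r)$-hit.

Let $U_{r,s}$ be $V$ if $s\ne s_r$, and $V$ with $V_r$ removed if $s=s_r$. Every stray $(r,s)$-hit is an interval of $U_{r,s}$, and $U_{r,s}$ is independent of $c_{r,s}$. By Lemma~\ref{lem:test}(ii), the expected number of such hits given $U_{r,s}$ is at most $2^{-R'm}\nu(U_{r,s})$. There are at most $(K+1)2^{Rm}$ pairs $(r,s)$, and $U_{r,s}$ is the output of an input of length at most $n_0$. So \eqref{eq:nu} gives $\E\Phi=O(m^22^{-3\theta m})$ in case (R), and $\E\Phi=O(m2^{-2\theta m})$ in case (L) with finite mean. In general, in case (L) we use $|U_{r,s}|\le|V|$ and \eqref{eq:log} to get
\[
\pr(\Phi>0)\le\pr(|V|>2^{\theta m})+(K+1)2^{-\theta m}=o(1).
\]
Fix words for which the average over all tuples of $\E\,\Xi$ (in the last case, of the probability of being bad) is $o(1)$. Let $\Sigma$ be the better half of the tuples.
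\end{proof}

The analysis of the scanner is deterministic. Let the output of frame $i$ occupy the interval $(u_i,v_i]$ of $y$, and write $\Phi_i,\Xi_i$ for its values of $\Phi,\Xi$. Frame $i$ is \emph{clean} if it is good and so is its predecessor, if it has one. The \emph{span} of an emitted symbol is the interval $(p,q]$ between the phase-$1$ firing and the phase-$K$ firing that produced it. The symbol equals $\psi(y(p,q])$ for a fixed function $\psi$ from strings to $\Sigma$.

\begin{lem}\label{lem:scan}
If frame $i$ is clean, then exactly one span meets $(u_i,v_i]$. Both its endpoints lie in $(u_i,v_i]$, and its symbol is $\sigma_i$. Moreover, $\ED(\sigma,z)\le\sum_i\Xi_i$.
\end{lem}
\begin{proof}
We first show that the scanner is in phase $1$ at the end of a good frame, whatever its state at the start. In a good frame, the $(r,s_r)$-hit inside $V_r$ spells a word of $F_r$ for each $r\ge1$, since a substring in $T_{0,1}$ would be a stray hit. On the other hand, no dictionary word contains $V_0$. Therefore any firing in $V_1\cdots V_K$ uses a word that lies inside $V$, and this word is a hit that is not stray.

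Let $r$ be the phase once $V_0$ has been read. The word inside $V_r$ is available, so phase $r$ fires no later than the end of $V_r$. By induction, each phase $r'=r,\dots,K$ then fires no later than the end of $V_{r'}$. The word used in phase $K$ meets $V_K$. A further firing in this frame would be a phase-$1$ firing on a word inside $V_K$, which would be stray. So the frame ends in phase $1$.

A clean frame thus begins and ends in phase $1$. At most one firing occurs in $V_0$, because a second would use a word inside $V_0$, which would be stray. Hence phases $2,\dots,K$ fire exactly once each, all within $V_1\cdots V_K$, and they record the labels $s_2,\dots,s_K$. This proves the assertions about clean frames.

Next, any frame $i$ contains at most $2+\Phi_i$ emissions. Indeed, consider an emission other than the first and last in the frame. Its phase-$K$ word and the following phase-$1$ word both lie inside $V$. The former precedes the latter, so it cannot be that the former meets $V_K$ and the latter meets $V_1$. Thus one of them is stray, and different emissions give different stray hits.

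To turn $\sigma$ into $z$ it now suffices to make $3+\Phi_i$ edits for each frame that is not clean. There are at most twice as many such frames as bad ones, which gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use case (R), with $m$ so large that $a\ge a_0$, the rate is at least $\II-\eps$, and $\E\,\Xi<\delta$ for every symbol. For a fixed message the $\Xi_i$ are independent, and by \eqref{eq:nu} they are bounded by a constant. By Fact~\ref{fact:lln} and Lemma~\ref{lem:scan}, $\ED(\sigma,z)\le\delta k$ except with probability $e^{-\Omega(n)}$. In that event the outer decoder returns the message.

It remains to treat a word $y$ given by its at most $n$ run lengths. An occurrence of a dictionary word consists of the last bit of a run, some complete runs, and the first bit of the next run. So $z$ is unchanged if every run longer than the longest dictionary word is shortened to that length. After this shortening, $|y|=O(n)$.
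\end{proof}

\section{Extensions to Dobrushin Channels}\label{sec:ext}
The construction applies unchanged to every channel of finite mean, with no bias condition and no second moment.

\begin{thm}\label{thm:mean}
Let $\Ch$ be a Dobrushin channel of finite mean and let $\eps>0$. There is an explicit code of rate at least $\Capa(\Ch)-\eps$, with encoding time $O(n)$ and decoding time $O(n+|y|)$, whose failure probability tends to $0$ uniformly over messages. If $\Ch$ has a finite exponential moment, the failure probability is $e^{-\Omega(n)}$.
\end{thm}
\begin{proof}
Use case (L), choose $m$ as in the proof of Theorem~\ref{thm:main}, and apply Fact~\ref{fact:lln} and Lemma~\ref{lem:scan}. By \eqref{eq:nu}, $\Xi=O(1+|V|)$, so $\Xi$ has a finite exponential moment if the channel does.
\end{proof}

When the mean is infinite, most emitted symbols may be spurious. We filter them using random tags known to both parties, which play a role like that of the watermark in \cite{DM} or the index string in \cite{HS}.

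\begin{thm}\label{thm:log}
Let $\Ch$ be a Dobrushin channel with a finite logarithmic moment and let $\eps,\gamma\in(0,1)$. There is a code of rate at least $\II-\eps$, explicit apart from a uniformly random seed of $O(n)$ bits, with encoding time $O(n)$ and decoding time $O((n+|y|)^{1+\gamma})$. Its failure probability, over the seed and the channel, tends to $0$ uniformly over messages. If $\Ch$ has a finite polynomial moment, this probability is $e^{-\Omega(n)}$. If $\Ch$ has finite mean, decoding takes time $O(n)$ with probability $1-o(1)$.
\end{thm}
The seed can be drawn once and fixed. By Markov's inequality, all but a vanishing fraction of seeds give failure probability $o(1)$, respectively $e^{-\Omega(n)}$, on a uniform message. In particular $\Capa(\Ch)=\II$.

\paragraph{Construction.} Reserve $\tau=\lfloor\eps'a\rfloor$ bits of each symbol of $\Sigma$ as its \emph{tag}, and use the outer code on the other $a-\tau$ bits. The seed consists of independent uniform tags $t_1,\dots,t_k$, one for each frame. The rate is at least $(1-\eps')^4\II\ge\II-\eps$. Put $\beta=\delta/16$, $\kappa=\gamma\beta/100$ and $\lambda_i=\log(1+v_i-u_i)$. Since $\tau=\Theta(m)$, Proposition~\ref{prop:inner} and \eqref{eq:log} let us choose $m$ so that $a-\tau\ge a_0$ and, for every symbol,
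\begin{equation}\label{eq:choice}
\kappa\tau\ge10,\qquad\pr(\text{bad})<\beta,\qquad\E\lambda_i<\beta\kappa\tau/3 .
\end{equation}
If the mean is finite we also require $\E\,\Xi<\delta/2$.

The decoder runs the scanner. If $|z|\le(1+\delta/2)k$, it removes the tags and calls the outer decoder. Otherwise it sets
\[
N=n+|y|,\qquad\ell=\lceil8\log N/(\beta\tau)\rceil ,
\]
and splits $[k]$ into $\lfloor k/\ell\rfloor$ \emph{groups} of $\ell$ consecutive indices and a remainder. Call a list of at most $2\ell$ integers $e_1<e_2<\cdots$ \emph{cheap} if $\sum_j\log(e_{j+1}-e_j)\le\kappa\tau\ell$. A \emph{fit} for a group consists of a subset $S$ of the group and a subsequence of $z$ whose tags are $(t_i)_{i\in S}$, in order, and whose span endpoints form a cheap list. For each group the decoder chooses a fit with $|S|$ maximal, and places its symbols in the positions $S$. It fills all other positions arbitrarily, removes the tags, and calls the outer decoder.

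\begin{proof}[Proof of Theorem~\ref{thm:log}]
\emph{Running time.} The sum of $\prod_jd_j^{-2}$ over all $r$-tuples of positive integers $d_j$ is at most $2^r$. The differences of a cheap list contribute at least $2^{-2\kappa\tau\ell}$ to this sum. Summing over $r<2\ell$, the number of cheap lists with a given first entry is at most
\begin{equation}\label{eq:count}
4^\ell\,2^{2\kappa\tau\ell}\le2^{3\kappa\tau\ell}=O(N^{\gamma/4}).
\end{equation}
Enumerate all cheap lists of positions of $y$ by depth-first search. For each list that consists of the span endpoints of a subsequence of $z$, store its string of tags in a trie. Then look up the $2^\ell=O(N^{\gamma/4})$ subsets of each group. The total time is $O(N^{1+\gamma})$. If the mean is finite, then with probability $1-o(1)$ we have $|y|=O(n)$ and $|z|\le k+\sum_i\Xi_i\le(1+\delta/2)k$, and decoding takes time $O(n)$.

\emph{Most positions are filled.} Fix a message. The pairs consisting of the tag and the output of a frame are independent. By \eqref{eq:choice} and Fact~\ref{fact:lln}, with probability $1-o(1)$,
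\begin{equation}\label{eq:typical}
\text{at most $2\beta k$ frames are not clean, and}\quad\sum_i\lambda_i\le\beta\kappa\tau k/3 .
\end{equation}
A polynomial moment of the channel gives an exponential moment of $\lambda_i$, and then \eqref{eq:typical} fails with probability $e^{-\Omega(n)}$.

Suppose \eqref{eq:typical} holds. If $|z|\le(1+\delta/2)k$, the clean frames give a common subsequence of $\sigma$ and $z$ of length at least $(1-2\beta)k$. So $\ED(\sigma,z)\le(\delta/2+4\beta)k\le\delta k$, and decoding succeeds. Consider the other case. Since $\log N\le\log n+\sum_i\lambda_i$, we have $\ell\le\beta k$ for large $k$, so the remainder has at most $\beta k$ indices. The groups in which $3\sum\lambda_i>\kappa\tau\ell$ contain at most $\beta k$ indices in total. In every other group, the symbols of the clean frames form a fit. To see this, note that the logarithm of the distance between span endpoints in frames $i\le i'$ is at most $\lambda_i+\dots+\lambda_{i'}$, and that in the sum over consecutive endpoints each frame is counted at most three times. By maximality, the chosen fits leave at most $4\beta k$ positions unfilled.

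\emph{Few positions are filled wrongly.} Call a filled position $i$ \emph{early} if the span $(p,q]$ of its symbol has $q\le u_i$, and \emph{late} if $p\ge v_i$. By Lemma~\ref{lem:scan}, a filled position whose frame is clean is correct unless it is early or late.

Fix a value $\ell\le k$. A \emph{pattern} specifies, for each group, two subsets $S'\subseteq S$ and a cheap list of $2|S|$ integers in $[0,2^{\beta\tau\ell/8}]$. It thereby assigns an interval $(p_i,q_i]$ to each $i\in S$. If the decoder uses this value of $\ell$, then $|y|\le2^{\beta\tau\ell/8}$, so its fits and their early positions $S'$ form a pattern. By \eqref{eq:count} the number of patterns is at most
\[
\big(3^\ell\,(2^{\beta\tau\ell/8}+1)\,2^{3\kappa\tau\ell}\big)^{k/\ell}\le2^{\beta\tau k/2}.
\]
Fix a pattern whose sets $S'$ have at least $\beta k$ elements in total. For each such element $i$, let $A_i$ be the event that $q_i\le u_i$ and $\psi(y(p_i,q_i])$ has tag $t_i$. The tags and outputs of the frames before $i$ determine all earlier events $A_{i'}$. They also determine whether $q_i\le u_i$, and if so the string $y(p_i,q_i]$. The tag $t_i$ is uniform and independent of them. So all the $A_i$ occur with probability at most $2^{-\beta\tau k}$. A union bound over $\ell$ and over patterns shows that there are $\beta k$ or more early positions with probability at most $k2^{-\beta\tau k/2}$.

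The same bound holds for late positions: measure endpoints from the right end of $y$, which preserves cheapness, and expose the frames in reverse order. Outside these two events, and under \eqref{eq:typical}, at most $4\beta k+2\beta k+2\beta k=8\beta k$ positions are wrong. The edit distance is then at most $16\beta k=\delta k$, and decoding succeeds.
\end{proof}

\paragraph{Optimality of the Moment Conditions.} In view of Theorem~\ref{thm:main}, one might hope to drop all assumptions for Dobrushin channels too. This is impossible, and the logarithmic, polynomial and exponential moments above are each the exact threshold.

\begin{thm}\label{thm:sharp}
Let $f:\N\to[1,\infty)$ be nondecreasing. In each case below there is a binary Dobrushin channel with a finite $f$-moment and the stated property. Failure probabilities refer to a uniform message.
\begin{enumerate}
\item[(a)] Suppose $\liminf f(t)/\log t=0$. The capacity is $1$, but no sound code of positive rate has a polynomial-time decoder, even with a seed or advice. In fact, decoders given by Boolean circuits of size $2^{\sqrt{n+|y|}}$ fail with probability tending to $1$ along a sequence of blocklengths.
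\item[(b)] Suppose $\liminf(\log f(t))/\log t=0$. The capacity is positive, but no code of positive rate has failure probability $e^{-\Omega(n)}$.
\item[(c)] Suppose $\liminf(\log f(t))/t=0$. The capacity is positive, but no code of positive rate with a computable encoder has failure probability $e^{-\Omega(n)}$.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix~\ref{app:sharp}.
\end{proof}

If the lower limit in (a), (b) or (c) is positive, then a finite $f$-moment implies a finite logarithmic, polynomial or exponential moment, respectively. So for every $f$, either the counterexample or the corresponding positive result applies.

The channel in (c) is also biased and square-integrable. The bound $e^{-\Omega(n)}$ stated for such channels, with a proof sketch, in \cite[Theorem 4.3]{PLW} therefore needs a stronger tail assumption or a code that is not explicit. Theorems~\ref{thm:mean} and~\ref{thm:log} supply these two versions. The theorem of \cite{PLW} on repeat channels is not affected.

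\appendix
\section{Omitted Proofs}
\subsection{The Outer Code}\label{app:outer}
Removing the first letters of two strings, or their last letters, lowers $\LCS$ by at most one. So for $|u|=|v|$,
\begin{equation}\label{eq:window}
\ED(u(p,q],v(p,q])\le\ED(u,v).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:outer}]
Let $a_0=B=\lceil60/\eps\rceil$, take $\delta_0$ from Theorem~\ref{thm:hamming} for $\eps/3$, and put $\delta=\delta_0/(4B^4)$. For $a\ge B$ and large $k$, set
\[
t=\left\lfloor\frac{\log k}{3aB}\right\rfloor,\qquad\ell=Bt,\qquad L=B\ell,\qquad\Gamma=\{0,1\}^{a-1}.
\]
At most $4^\ell|\Gamma|^{12t}$ strings in $\Gamma^\ell$ are within edit distance $24t$ of a given one. A greedy choice therefore gives a \emph{block code} in $\Gamma^\ell$, with pairwise distances greater than $24t$, that carries $h=(a-1)(\ell-12t)-2\ell\ge a\ell(1-15/B)$ bits. Since $|\Gamma|^\ell\le k^{1/3}$, tables for encoding and for nearest-codeword decoding can be built in time $o(k)$.

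\emph{Encoding.} A \emph{packet} consists of $B$ block codewords. The spare bit of each symbol is used to \emph{mark} the symbols of the first block. A packet carries its own index, in $\lceil\log k\rceil\le4a\ell$ bits, and a payload of $Bh-\lceil\log k\rceil\ge aL(1-19/B)$ bits. Encode the message by Theorem~\ref{thm:hamming}, divide the result among $\lfloor k/L\rfloor$ packets, and pad with unmarked symbols to get a codeword $x$ of length $k$. It carries at least $(1-\eps)ak$ bits, and encoding takes time $O(k)$.

\emph{Decoding.} Let $\ED(x,z)\le\delta k$. A \emph{window} is a substring $z(j,j+L]$ with $j$ divisible by $t$. It is \emph{accepted} if at least $\ell-2t$ of its first $\ell$ symbols are marked. For each accepted window, decode its $B$ blocks by table lookup and write the payload into the slot named by the index, if that slot exists. Then decode the contents of the slots by Theorem~\ref{thm:hamming}. There are $O(k/t)$ windows, each costing $O(L)$, so the time is $O(k)$.

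\emph{Correctness.} By \eqref{eq:window}, a window within distance $12t$ of a packet decodes to that packet. Call a window \emph{faithful} if it is within distance $4t$ of some $x(i,i+L]$. If such a window is accepted, then by \eqref{eq:window} at least $\ell-4t$ symbols of $x(i,i+\ell]$ are marked. So $i$ is within $4t$ of the start of a packet, and the window is within distance $4t+8t$ of that packet. Thus faithful windows write only correct payloads.

Fix an alignment of $x$ and $z$ with at most $\delta k$ edits. A window containing at most $t$ edits is within distance $t$ of a substring of $x$, whose length can be adjusted to $L$ by at most $t$ further edits. Such a window is therefore faithful. Each edit lies in at most $L/t=B^2$ windows, so at most $B^2\delta k/t$ windows are unfaithful.

Similarly, a packet containing at most $t$ edits is within distance $2t$ of a substring of $z$ of length $L$, and hence within distance $4t$ of a window. By \eqref{eq:window} that window is accepted, and it decodes to the packet. At most $\delta k/t$ packets contain more than $t$ edits. The number of wrong or empty slots is thus at most
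\[
(B^2+1)\delta k/t\le4B^4\delta\lfloor k/L\rfloor=\delta_0\lfloor k/L\rfloor ,
\]
and the final decoding step succeeds.
\end{proof}

\subsection{The Counterexamples}\label{app:sharp}
Parts (a) and (b) of Theorem~\ref{thm:sharp} use the fact that exponentially long noise hides a short string (compare \cite{TCW}). Each occurrence of $U_g$ denotes a fresh uniform string of $g$ bits.

\begin{lem}\label{lem:hide}
Let $L$ be a large integer, let $v$ be a binary string with $1\le|v|\le\frac14\log L$, and let $g,g'$ be independent uniform integers in $(L,2L]$. Then $U_g\,v\,U_{g'}$ and $U_g\,U_{|v|}\,U_{g'}$ are within total variation distance $L^{-1/10}$.
\end{lem}
\begin{proof}
Given $g+g'$, the offset $g$ is uniform on some $r$ consecutive values, and $r\ge\sqrt L$ except with probability at most $2/L$. The density of the first string with respect to the second is then $2^{|v|}/r$ times the number of these offsets at which $v$ occurs. In a uniform string, occurrences at offsets at least $|v|$ apart are independent. So the density has variance at most $2|v|2^{|v|}/r\le L^{-1/4}\log L$, and the Cauchy--Schwarz inequality gives the claim.
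\end{proof}

\begin{lem}\label{lem:prg}
For large $L$ there are sets $G_g\subseteq\{0,1\}^g$, for $L<g\le2L$, with two properties. The strings in $\bigcup_gG_g$ have distinct prefixes of length $L$. No circuit of size $2^{L/10}$ distinguishes a uniform element of $G_g$ from $U_g$ with advantage more than $1/L$.
\end{lem}
\begin{proof}
Draw $\lceil2^{L/4}\rceil$ uniform strings for each $g$. Two prefixes coincide with probability $O(L^22^{-L/2})$. By Hoeffding's inequality, a fixed circuit has advantage more than $1/L$ with probability at most $2\exp(-2^{L/4}/L^2)$. There are only $2^{O(L2^{L/10})}$ circuits to consider.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For (a) and (b), the channel draws for each input bit $x$ a \emph{type} $j\in\N$ with probability $p_j$, and outputs $x\,1^j\,0\,w$. The \emph{noise} $w$ is independent of $x$. It is empty if $j=0$, and otherwise its length is uniform in $(L_j,2L_j]$. We choose $L_1,L_2,\dots$ in turn, each sufficiently large, and put
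\[
b_0=2,\qquad b_j=3L_j,\qquad n_j=\left\lfloor\frac{\log L_j}{8b_{j-1}}\right\rfloor,\qquad p_0=1-\sum_{j\ge1}p_j .
\]
Then outputs of type at most $j$ have length at most $b_j$, the $n_j$ increase, and
\begin{equation}\label{eq:short}
n_jb_{j-1}+j+2\le\tfrac14\log L_j .
\end{equation}

\emph{Part (a).} Let $p_j=j/n_j$, and draw noise of length $g$ uniformly from the set $G_g$ of Lemma~\ref{lem:prg}. The hypothesis on $f$ lets us choose $L_j$ so that $p_jf(b_j)\le2^{-j}$ and, for $j\ge2$, $p_jn_{j-1}\le2^{-j}$. So the $f$-moment is finite. The output can be parsed uniquely from left to right, because the first $L_j$ bits of a noise string of type $j$ determine it. Hence the capacity is $1$.

Take a code of positive rate with decoding circuits of the stated size, and let $n=n_j$ and $d=\lceil n/\sqrt j\rceil$. With probability at least $1-2^{-j}-2e^{-\sqrt j}$, no type exceeds $j$, and type $j$ occurs among both the first $d$ and the last $d$ input bits. Condition on such a sequence of types. Then $|y|\le3nL_j$. Once the message and the noise lengths are fixed, correct decoding is thus tested by a circuit of size at most $2^{L_j/10}$. Replace the noise strings of type $j$ by uniform strings, one at a time. By Lemma~\ref{lem:prg}, the success probability changes by at most $n/L_j$.

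Now condition on the message and the noise of smaller types, leaving the lengths of the type-$j$ noise random. By \eqref{eq:short}, Lemma~\ref{lem:hide} applies to each piece of $y$ between consecutive noise strings of type $j$. Replacing these pieces by uniform strings, one at a time, changes the success probability by at most $nL_j^{-1/10}$. The resulting word depends on the message only through the first $d$ and last $d$ bits of the codeword. If there are $M=2^{\Omega(n)}$ messages, the original success probability is therefore at most $2^{2d}/M+o(1)=o(1)$.

\emph{Part (b).} Use uniform noise and let $p_j=2^{-n_j/j}\le2L_j^{-1/(8jb_{j-1})}$. The hypothesis on $f$ lets us make $p_j(f(b_j)+\log L_j)$ as small as we wish. We can thus ensure that the $f$-moment and the logarithmic moment are finite, that $\sum_{j\ge1}p_jn_j\le\frac12$, and that the type and noise length of one bit have joint entropy at most $\frac12$. The types and lengths, together with the output, determine the input. So $\II\ge\frac12$, and $\Capa(\Ch)\ge\frac12$ by Theorem~\ref{thm:log}.

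At blocklength $n_j$, with probability at least $p_j^2/2$, the first and last bits have type $j$ and all others have smaller type. By \eqref{eq:short} and Lemma~\ref{lem:hide}, the output is then within total variation distance $o(1)$ of a string that depends on the codeword only through its first bit. So for large $j$, a code of positive rate fails with probability at least $p_j^2/4=2^{-o(n_j)}$.

\emph{Part (c).} We combine diagonalization with the symmetrization argument for arbitrarily varying channels \cite{CN}. Let $E_1,E_2,\dots$ list the computable encoder families of positive rate, each infinitely often. The list itself need not be computable. Let $W_0$ be the noiseless channel. Given $W_{j-1}$ and a large blocklength $n_j$, let $\Gamma_j$ be the distribution of the output of $W_{j-1}$ on the codeword of a uniform message of $E_j$. On an input bit, the channel $W_j$ first applies $W_{j-1}$. It then prepends an independent sample of $\Gamma_j$ with probability $p_j=2^{-n_j/j}$, appends one with probability $p_j$, and otherwise does nothing. We call this step \emph{stage $j$}.

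The outputs of $W_j$ on a bit have length at most $b_j=(n_j+1)b_{j-1}$, where now $b_0=1$. The hypothesis on $f$ lets us choose $n_j$ so that
\[
2p_j\big(f(b_j)+b_j^2\big)\le2^{-j}/100 .
\]
Almost surely only finitely many stages act on a bit, so the $W_j$ have a limit $W$. It has a finite $f$-moment and a finite second moment, and it adds at most $1/100$ bits per input bit in expectation. The added bits do not depend on the input. So both inputs have the same expected output length, more than half of which is accounted for by copies of the input bit. This is the bias condition of \cite{PLW}. The lengths of the added prefix and suffix each have mean at most $1/100$, and hence entropy less than $0.1$. Thus $\Capa(W)=\II\ge0.8$.

Send a uniform message using $E_j$ at blocklength $n_j$. Consider the event that stage $j$ appends to the last bit, and that no other action occurs at any stage $i\ge j$. Consider also the analogous event in which stage $j$ prepends to the first bit. These events are disjoint, and each has probability at least $p_j(1-2n_j\sum_{i\ge j}p_i)\ge p_j/2$. Conditioned on either one, the received word is $Y_1Y_2$, where $Y_1$ and $Y_2$ are the outputs of $W_{j-1}$ for independent uniform messages $M_1$ and $M_2$. The message sent is $M_1$ in the first event and $M_2$ in the second. Any decoder therefore fails with probability at least
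\[
\tfrac12p_j\,\pr(M_1\ne M_2)\ge\tfrac14\,2^{-n_j/j}.
\]
Every computable encoder of positive rate equals $E_j$ for infinitely many $j$, so none has failure probability $e^{-\Omega(n)}$.
\end{proof}

\end{document}
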